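\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Hyp}[equation]{Hypotheses}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\dmo}{\DeclareMathOperator}
\dmo{\Der}{D}
\dmo{\End}{End}
\dmo{\Fun}{Fun}
\dmo{\Hom}{Hom}
\dmo{\Loc}{Loc}
\dmo{\Mod}{Mod}
\dmo{\Sm}{Sm}
\dmo{\Spc}{Spc}
\dmo{\fib}{fib}
\dmo{\supp}{supp}
\nc{\colim}{\mathop{\mathrm{colim}}}
\nc{\cat}[1]{\mathscr{#1}}
\nc{\bbN}{\mathbb{N}}
\nc{\bbS}{\mathbb{S}}
\nc{\bbZ}{\mathbb{Z}}
\nc{\calK}{\mathcal{K}}
\nc{\unit}{\mathbf{1}}
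\nc{\inv}{^{-1}}
\nc{\ie}{{\sl i.e.}\ }

\begin{document}

\title[Dimension and characteristic of the smashing frame]{Dimension and characteristic of the frame of smashing tensor-ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the frame of smashing ideals of a big tensor-triangulated category is spatial whenever it is finite-dimensional. In infinite dimension, we determine by a cohomological criterion which towers of closed covers can make its points disappear. We deduce that this frame can remember the characteristic of the ground field, and that some frames occur in stable homotopy theory but in no algebraic category.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\Sm(\cat T)$ for the frame of smashing $\otimes$-ideals of a rigidly-compactly generated tensor-triangulated category~$\cat T$. Corollaries~\ref{cor:spatial} and~\ref{cor:main} will establish the following.

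\begin{Thm}\label{thm:intro}
\begin{enumerate}[\rm(a)]
\item If $\Sm(\cat T)$ is finite-dimensional, then it is spatial.
\item For every field~$k$ there is a $k$-linear $\cat T$ such that $\Sm(\cat T)$ is not isomorphic to $\Sm(\cat T')$ for any $\cat T'$ linear over a field of another characteristic.
\item There is a commutative ring spectrum~$A$ such that $\Sm(\Mod(A))$ is not isomorphic to $\Sm(\cat T')$ for any $\bbZ$-linear~$\cat T'$.
\end{enumerate}
\end{Thm}

Dimension is meant in the inductive sense of Definition~\ref{def:dim}, and linearity is made precise in~\ref{hyp:model}. Here is where these statements come from.

\smallbreak

The thick $\otimes$-ideals of the compact part~$\cat T^c$ are classified by a topological space, the spectrum $\Spc(\cat T^c)$ of~\cite{Balmer05}. By Hochster's theorem~\cite{Hochster69}, the spaces that occur are exactly the spectral ones, and each of them occurs for a commutative algebra over any prescribed field. So the lattice of thick $\otimes$-ideals always has enough points, and it carries no information about the coefficients of~$\cat T$.

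Balmer, Krause and Stevenson~\cite{BKS20} proved that the smashing $\otimes$-ideals form a frame. Their motivation was the search for a `big spectrum', and they asked how far this frame is from being \emph{spatial}, \ie from being the frame of open subsets of a space. Balchin and Stevenson~\cite{BalchinStevenson21} built a support theory on the hypothesis that it is spatial. Barthel and Heard~\cite{BarthelHeard26} have now shown that the hypothesis can fail, even for derived categories of commutative rings. Two questions remain. Under what conditions does $\Sm(\cat T)$ have enough points? (This is \cite[Question~1.5]{Aoki24}.) And is there an analogue of Hochster's theorem, describing the frames that occur?

Part~(a) addresses the first question: a lack of points is always an infinite-dimensional phenomenon. We prove more. Call a frame \emph{representable} over a field~$k$ if it is a subframe of an interval of $\Sm(\cat T)$ for some $k$-linear~$\cat T$. Then a frame of finite, or even transfinite, dimension is representable if and only if it is spatial, whatever the field (Corollary~\ref{cor:representable}). For instance, the atomless Boolean algebras that arise for non-rigid categories in~\cite{Aoki24} never arise in the rigid setting.

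Parts~(b) and~(c) answer the second question in the negative, if one asks for a description which, like Hochster's, is independent of the coefficients. The classes of smashing frames in any two characteristics are incomparable. Moreover, derived categories of rings and schemes, stable module categories and all other algebraic examples together do not exhaust the frames found in topology. The frame can even single out a prime and impose a bound on the chromatic height; see Theorem~\ref{thm:height}.

\medbreak

Most of the paper is spent on an exact description of one mechanism by which points disappear. Let $\calK=(K_0\leftarrow K_1\leftarrow\cdots)$ be a tower of finite simplicial complexes. A \emph{dissection} of shape~$\calK$ of a frame is a sequence of finer and finer finite closed covers, with nerves contained in the~$K_n$, such that each nested sequence of members has empty intersection (Definition~\ref{def:dissection}). A frame with a dissection has no points. On the other hand, each $K_n$ carries a tautological \v{C}ech class~$c_n$ of degree one. We call $\calK$ \emph{essential} for a given cohomology theory if infinitely many of these classes can be multiplied together without ever reaching zero (Definition~\ref{def:essential}).

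Every interval~$I$ of $\Sm(\cat T)$ has an associated idempotent object~$e_I$, which is zero only if $I$ is trivial. The central result reads:

\begin{Thm}\label{thm:criterion}
Let $\calK$ be a tower, $D$ a commutative ring spectrum and $N$ a finite spectrum. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item There are a $D$-linear category~$\cat T$ and an interval~$I$ of $\Sm(\cat T)$, with $N\otimes e_I\neq0$, such that $I$ admits a dissection of shape~$\calK$.
\item The tower $\calK$ is essential for the spectrum $D\otimes N\otimes N^\vee$.
\end{enumerate}
In that case one can take $\cat T=\Mod(A)$ for a commutative $D$-algebra~$A$, and $I=[0,\cat E]$ for a smashing ideal~$\cat E$.
\end{Thm}

The reader may take $D$ to be a field and $N$ the sphere. Then (i) says that a certain lattice-theoretic configuration occurs non-trivially in a $D$-linear category, and (ii) is a statement about cup products on finite complexes. The two implications are proved in Sections~\ref{se:necessary} and~\ref{se:sufficient}; the second relies on a gluing construction given in Appendix~\ref{app:glue}. In Section~\ref{se:height} we build towers which are essential for one theory and not for another. The method there is borrowed from the cohomological dimension theory of compacta, notably from Edwards--Walsh~\cite{Walsh81} and Dranishnikov~\cite{Dranishnikov89}. Remark~\ref{rem:conclusion} says more about our debts and about what is left open.

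\section{Quick review of intervals}
\label{se:intervals}

Throughout, $\cat T$ is a rigidly-compactly generated tensor-triangulated category. Frame homomorphisms preserve finite meets and arbitrary joins, hence top and bottom. A \emph{point} of a frame is a homomorphism to $\{0<1\}$, and the frame is \emph{spatial} if its points separate its elements.

\begin{Rem}\label{rem:idempotents}
A smashing $\otimes$-ideal $\cat U$ corresponds to an idempotent triangle $e_{\cat U}\to\unit\to f_{\cat U}\to\Sigma e_{\cat U}$. We have $\cat U\le\cat W$ if and only if $e_{\cat U}\otimes f_{\cat W}=0$. Moreover $e_{\cat U\wedge\cat W}\simeq e_{\cat U}\otimes e_{\cat W}$ and $f_{\cat U\vee\cat W}\simeq f_{\cat U}\otimes f_{\cat W}$, and there is a Mayer--Vietoris triangle
\[
f_{\cat U\wedge\cat W}\to f_{\cat U}\oplus f_{\cat W}\to f_{\cat U\vee\cat W}\to\Sigma f_{\cat U\wedge\cat W}.
\]
See~\cite[\S\,3]{BalmerFavi11}. An object $Y$ is \emph{$\cat U$-local} if $Y\simeq f_{\cat U}\otimes Y$. If $\cat U$ is the join of a directed family $(\cat U_i)$, then
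\begin{equation}\label{eq:continuity}
\colim_i\Hom(x,X\otimes f_{\cat U_i})\cong\Hom(x,X\otimes f_{\cat U})
\end{equation}
for all $x\in\cat T^c$ and $X\in\cat T$. Indeed, restricted-Yoneda is monoidal and takes directed joins of right-idempotents to filtered colimits, by \cite[Thm.\,1.3, Props.\,5.2 and~A.14]{BKS20}.
\end{Rem}

\begin{Def}
For $\cat S\le\cat S'$ in $\Sm(\cat T)$, the \emph{interval} $I=[\cat S,\cat S']$ is a frame with bottom~$\cat S$ and top~$\cat S'$. Its \emph{idempotent} is
\[
e_I:=e_{\cat S'}\otimes f_{\cat S}.
\]
It satisfies $e_I\otimes e_I\simeq e_I$, and it vanishes exactly when $I$ is \emph{trivial}, \ie $\cat S=\cat S'$. The map $\cat U\mapsto(\cat U\wedge\cat S')\vee\cat S$ is a frame homomorphism $\Sm(\cat T)\to I$, called the \emph{projection}.
\end{Def}

\begin{Def}
Let $x$ be compact and $\cat U\in I$. A morphism $\alpha:x\to e_I$ \emph{vanishes off}~$\cat U$ if the composite $x\to e_I\to e_I\otimes f_{\cat U}$ is zero. Equivalently $\alpha\otimes f_{\cat U}=0$, and then $\alpha\otimes Y=0$ for every $\cat U$-local object~$Y$.
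\end{Def}

\begin{Lem}\label{lem:vanish}
Let $I=[\cat S,\cat S']$ and let $\alpha:x\to e_I$ with $x$ compact.
\begin{enumerate}[\rm(a)]
\item If $\alpha$ vanishes off $\cat U$ and $\cat U\le\cat W$, then $\alpha$ vanishes off~$\cat W$. If $\alpha$ vanishes off~$\cat S$, then $\alpha=0$.
\item If $(\cat U_i)$ is a directed family in~$I$ with join~$\cat S'$, then $\alpha$ vanishes off some~$\cat U_i$.
\item If $\alpha$ vanishes off $\cat U$ and off~$\cat W$, and $\cat U\vee\cat W=\cat S'$, then $\alpha$ vanishes off $\cat U\wedge\cat W$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (a) is clear, and (b) follows from~\eqref{eq:continuity} because $e_I\otimes f_{\cat S'}=0$. In~(c), the Mayer--Vietoris triangle gives $e_I\otimes f_{\cat U\wedge\cat W}\simeq(e_I\otimes f_{\cat U})\oplus(e_I\otimes f_{\cat W})$.
\end{proof}

\begin{Hyp}\label{hyp:model}
Commutative ring spectra are $\mathbb E_\infty$-rings, $\bbS$ is the sphere spectrum, and ordinary rings are viewed as Eilenberg--Mac\,Lane spectra. We say that $\cat T$ is \emph{$D$-linear} if it is the homotopy category of a presentably symmetric monoidal stable $\infty$-category equipped with a colimit-preserving symmetric monoidal functor from $\Mod(D)$. Limits and colimits are then formed in this model. Section~\ref{se:points} does not require $\cat T$ to have a model. From Section~\ref{se:necessary} on, all categories are at least $\bbS$-linear.
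\end{Hyp}

\section{From finite dimension to points}
\label{se:points}

\begin{Def}\label{def:dim}
For an element $u$ of a frame~$F$, let $\neg u$ be the largest element disjoint from~$u$. The \emph{boundary} of~$u$ is the frame $\partial u=[u\vee\neg u,1]$. For an ordinal~$\lambda$, we say that $\dim F\le\lambda$ if every element of $F$ is a join of elements~$u$ such that $\partial u$ is either trivial or of dimension at most some $\mu<\lambda$. We say that $F$ \emph{has a dimension} if this holds for some~$\lambda$.
\end{Def}

\begin{Exa}\label{exa:dim}
For the frame of open subsets of a space, this is the usual small inductive dimension; see~\cite{Isbell85} for dimension theory of frames. Complete Boolean algebras have dimension zero. A spectral space of finite Krull dimension~$d$ has inductive dimension at most~$d$. Indeed, every point in the boundary of a quasi-compact open~$U$ has a generization in~$U$, so this boundary is a spectral space of smaller Krull dimension.
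\end{Exa}

The heart of the matter is the zero-dimensional case.

\begin{Lem}\label{lem:zero}
Let $G$ be a subframe of a non-trivial interval~$I$ of $\Sm(\cat T)$. Suppose that each element of~$G$ is a join of complemented elements of~$G$. Then $G$ has a point.
\end{Lem}

\begin{proof}
Choose a non-zero $\alpha:x\to e_I$ with $x$ compact. Let $B$ be the Boolean algebra of complemented elements of~$G$, and let $\Phi\subseteq B$ consist of those off which $\alpha$ vanishes. By Lemma~\ref{lem:vanish}, the set $\Phi$ is upward closed and contains the top but not the bottom. If $u,w\in\Phi$, then part~(c) of that lemma applies to $u$ and $w\vee\neg u$, and gives $u\wedge w\in\Phi$. So $\Phi$ is a proper filter of~$B$. Extend it to an ultrafilter~$\mathfrak u$.

Suppose that $b\in\mathfrak u$ and $b\le\bigvee_ib_i$ with $b_i\in B$. The elements $\neg b\vee b_{i_1}\vee\cdots\vee b_{i_r}$ form a directed family whose join is the top. By Lemma~\ref{lem:vanish}\,(b), one of them lies in $\Phi\subseteq\mathfrak u$. Since $\neg b\notin\mathfrak u$, some $b_i$ lies in~$\mathfrak u$.

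Now define $p:G\to\{0<1\}$ by $p(w)=1$ if and only if $w\ge b$ for some $b\in\mathfrak u$. This map preserves finite meets because $\mathfrak u$ is a filter. It preserves joins by the previous paragraph, since $B$ generates $G$ under joins.
\end{proof}

\begin{Thm}\label{thm:dimension}
Let $F$ be a frame which has a dimension, and let $\varphi:F\to I$ be a frame homomorphism to an interval of $\Sm(\cat T)$. Then the frame $\varphi(F)$ is spatial.
\end{Thm}

\begin{proof}
We first show that $\varphi(F)$ has a point whenever $I=[\cat S,\cat S']$ is non-trivial. We use induction on an ordinal $\lambda$ with $\dim F\le\lambda$. Call $u\in F$ \emph{basic} if $\partial u$ is trivial or of dimension less than~$\lambda$.

Suppose that $\cat W:=\varphi(u\vee\neg u)$ differs from $\cat S'$ for some basic~$u$. Then $\varphi$ restricts to a homomorphism from $\partial u$ to the non-trivial interval $[\cat W,\cat S']$. By induction $\varphi(\partial u)$ has a point. Composing it with the homomorphism $-\vee\cat W:\varphi(F)\to\varphi(\partial u)$ gives a point of~$\varphi(F)$. If there is no such~$u$, then for every basic~$u$ the element $\varphi(u)$ is complemented in $\varphi(F)$, with complement $\varphi(\neg u)$. In that case Lemma~\ref{lem:zero} applies.

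Finally let $\cat U\not\le\cat U'$ in $\varphi(F)$. Apply the first part to the composite of $\varphi$ with the projection onto the non-trivial interval $[\cat U\wedge\cat U',\cat U]$. We obtain a point of $\varphi(F)$ that sends $\cat U$ to~$1$ and $\cat U'$ to~$0$.
\end{proof}

\begin{Cor}\label{cor:spatial}
An interval of $\Sm(\cat T)$, for instance $\Sm(\cat T)$ itself, is spatial if it has a dimension. It is also spatial if it is generated under joins by a bounded sublattice of finite Krull dimension. In particular, every Boolean interval is atomic.
\end{Cor}

\begin{proof}
For the first claim take $\varphi=\mathrm{id}$. For the second, take $F$ to be the frame of ideals of the sublattice, and use Example~\ref{exa:dim}. The last claim holds because spatial Boolean frames are atomic.
\end{proof}

\begin{Cor}\label{cor:representable}
Let $k$ be a field. A frame which has a dimension is representable over~$k$ if and only if it is spatial.
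\end{Cor}

\begin{proof}
Necessity is Theorem~\ref{thm:dimension}. Conversely, a spatial frame embeds in the power set of some set~$X$. Let $R$ be obtained by adjoining a unit to the ring $k^{(X)}$ of finitely supported functions. For $Y\subseteq X$, the projective ideal $k^{(Y)}\to R$ is a left-idempotent in $\Der(R)$. The corresponding smashing ideals $\cat S_Y$ embed the power set of~$X$ in the interval $[0,\cat S_X]$.
\end{proof}

Allowing $\varphi$ to be non-injective has an application to the local-to-global problem studied in~\cite{GomezEtAl26}.

\begin{Cor}
Suppose that $\Spc(\cat T^c)$ has finite Krull dimension and that $\Sm(\cat T/\Loc(\cat P))$ is spatial for every $\cat P\in\Spc(\cat T^c)$. Then $\Sm(\cat T)$ is spatial.
\end{Cor}

\begin{proof}
The frame $F$ of thick $\otimes$-ideals of $\cat T^c$ is the frame of open subsets of the Hochster dual of $\Spc(\cat T^c)$, so it is finite-dimensional. Let $\cat U\not\le\cat U'$ in $\Sm(\cat T)$, and let $\varphi$ be the composite of $\Loc:F\to\Sm(\cat T)$ with the projection onto $[\cat U\wedge\cat U',\cat U]$. A point of $\varphi(F)$ yields a prime $\cat P\in F$ with $\varphi(\cat P)\ne\cat U$. This means that $\cat U\not\le\cat U'\vee\Loc(\cat P)$. Hence some point of the interval $[\Loc(\cat P),\cat T]\cong\Sm(\cat T/\Loc(\cat P))$ separates the projections of $\cat U$ and~$\cat U'$.
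\end{proof}

\section{From dissections to cup products}
\label{se:necessary}

\begin{Def}
A \emph{complex} $K$ is a finite non-empty abstract simplicial complex, which we identify with the poset of its non-empty faces. A \emph{carrier} $\pi:K'\to K$ assigns to each vertex $v'$ of~$K'$ a face $\pi(v')$ of~$K$, in such a way that $\pi(\sigma'):=\bigcup_{v'\in\sigma'}\pi(v')$ is a face for every $\sigma'\in K'$. Carriers are order-preserving and can be composed.

A \emph{tower} $\calK$ is a sequence of carriers $K_0\leftarrow K_1\leftarrow\cdots$, all denoted~$\pi$. We write $V_n$ for the set of vertices of~$K_n$, and take these sets to be disjoint. A \emph{branch} is a sequence of vertices $v_n\in V_n$ with $v_n\in\pi(v_{n+1})$ for all~$n$.
\end{Def}

\begin{Def}\label{def:dissection}
A \emph{dissection} of shape~$\calK$ of a frame is a family of elements~$u_v$, indexed by the vertices of all the~$K_n$, such that:
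\begin{enumerate}[\rm(D1)]
\item $\bigwedge_{v\in V_n}u_v=0$ for every~$n$;
\item $\bigvee_{v\in\sigma}u_v=1$ for every non-empty $\sigma\subseteq V_n$ which is not a face;
\item $u_v\le u_{v'}$ whenever $v\in\pi(v')$;
\item $\bigvee_nu_{v_n}=1$ for every branch $(v_n)$.
\end{enumerate}
\end{Def}

\begin{Rem}
One should think of the closed complements of the~$u_v$. At each level they form a cover with nerve inside~$K_n$, the covers refine one another, and their intersection along any branch is empty. Frame homomorphisms carry dissections to dissections. By K\"onig's lemma, the frame $\{0<1\}$ has no dissection. Hence a frame with a dissection has no points.
\end{Rem}

We now introduce the cohomological side. For a complex~$K$ and a diagram of spectra $Y:K\to\Mod(\bbS)$, write $\Gamma(K;Y)$ for its limit. This is a finite limit, so it commutes with colimits and with tensoring by a spectrum. Diagrams are tensored objectwise, and $\bbS$ also denotes the constant diagram.

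\begin{Def}\label{def:essential}
For a finite set $\sigma$, consider the cofibre sequence
\[
G(\sigma):=\bigoplus_{v\in\sigma}\bbS\longrightarrow\bbS\overset{c}\longrightarrow C(\sigma),
\]
whose first map is the sum. It is natural in~$\sigma$. We have $C(\varnothing)=\bbS$, and otherwise $C(\sigma)$ is a sum of $|\sigma|-1$ copies of~$\Sigma\bbS$. Evaluating on faces, we get a cofibre sequence $G_n\to\bbS\overset{c_n}\to C_n$ of diagrams on~$K_n$. We use the same notation for its pullback to~$K_m$, for $m\ge n$. For $L\subseteq\bbN$, put
\[
C_{L,m}=\bigotimes_{n\in L,\ n\le m}C_n
\qquad\text{and}\qquad
c_{L,m}=\bigotimes_{n\in L,\ n\le m}c_n\ \in\ \pi_0\Gamma(K_m;C_{L,m}).
\]
Let $Q$ be a spectrum with a map $\bbS\to Q$. The tower $\calK$ is \emph{$Q$-essential} if there is an infinite set $L\subseteq\bbN$ such that, for every~$m$, the image of $c_{L,m}$ in $\pi_0\Gamma(K_m;Q\otimes C_{L,m})$ is non-zero.
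\end{Def}

\begin{Rem}
When $Q=k$ is a field, $c_n$ is a class in $H^1(K_n;\Omega_n)$, where $\Omega_n$ is the constructible sheaf $\sigma\mapsto\ker(k^\sigma\to k)$, and $c_{L,m}$ is a cup product. The class $c_n$ plays for a cover the role that Schwarz's characteristic class plays for a fibration~\cite{Schwarz66}.
\end{Rem}

\begin{Rem}\label{rem:finer}
If $n\le m$, then $c_n$ factors through $c_m$ on~$K_m$. Indeed, choose for each vertex $v'\in V_m$ a vertex in its image in~$K_n$. This defines a map $G_m\to G_n$ over~$\bbS$, hence a map $C_m\to C_n$ under~$\bbS$.
\end{Rem}

For a finite spectrum $N$ we write $\End(N)=N\otimes N^\vee$, equipped with its unit. Here is the implication (i)$\Rightarrow$(ii) of Theorem~\ref{thm:criterion}.

\begin{Prop}\label{prop:necessary}
Let $\cat T$ be $D$-linear. Let $I$ be an interval of $\Sm(\cat T)$ with a dissection $(\cat U_v)$ of shape~$\calK$, and suppose that $N\otimes e_I\ne0$. Then $\calK$ is $D\otimes\End(N)$-essential.
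\end{Prop}

\begin{proof}
Write $e=e_I$. We begin with an observation. \emph{Given $\beta:y\to e$ with $y$ compact, $\beta$ vanishes off $\cat U_v$ for all $v\in V_n$ as soon as $n$ is large enough.} To see this, call a vertex $v$ bad if $\beta$ does not vanish off~$\cat U_v$. By~(D3), if $v'$ is bad then so is every $v\in\pi(v')$. If there were bad vertices at arbitrarily high levels, K\"onig's lemma would produce a branch of bad vertices. This contradicts~(D4) and Lemma~\ref{lem:vanish}\,(b).

Write $e$ as a filtered colimit of compact objects. Since $N\otimes e\ne0$, there is a morphism $\alpha_0:x_0\to e$ with $x_0$ compact and $N\otimes\alpha_0\ne0$. Given $\alpha_{i-1}:x_{i-1}\to e\simeq e\otimes e$, compactness lets us factor it through $\beta_i\otimes\alpha_i$, for morphisms $\beta_i:y_i\to e$ and $\alpha_i:x_i\to e$ with compact sources. So for every~$r$, up to an isomorphism $e\simeq e^{\otimes(r+1)}$, the morphism $\alpha_0$ factors through $\beta_1\otimes\cdots\otimes\beta_r\otimes\alpha_r$. Consequently
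\begin{equation}\label{eq:nonzero}
\beta_1\otimes\cdots\otimes\beta_r\otimes(N\otimes e)\neq0\qquad\text{for all }r\ge0.
\end{equation}
By the observation, we can choose $n_1<n_2<\cdots$ such that $\beta_i$ vanishes off $\cat U_v$ for all $v\in V_{n_i}$. We claim that $L=\{n_1,n_2,\dots\}$ shows $\calK$ to be essential.

Fix $m$, and let $n_1,\dots,n_r$ be the elements of~$L$ which are at most~$m$. For $\sigma\subseteq V_m$ put $f_\sigma=\bigotimes_{v\in\sigma}f_{\cat U_v}$. These objects form a cube. Define an exact functor
\[
\iota:\Fun(K_m,\Mod(D))\longrightarrow\cat T,
\qquad
\iota(Z)=\lim_{\sigma\in K_m}Z(\sigma)\otimes_D(e\otimes f_\sigma).
\]
By (D2), $e\otimes f_\sigma=0$ if $\sigma\neq\varnothing$ is not a face. So $\iota(D)$ is also the limit of $e\otimes f_\sigma$ over all non-empty $\sigma\subseteq V_m$. The fibre of $e\to\iota(D)$ is therefore $e\otimes\bigotimes_{v\in V_m}e_{\cat U_v}$, which is zero by~(D1). Thus $\iota(D\otimes N)\simeq N\otimes e$.

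Let $W$ be the fibre of $c_{L,m}:\bbS\to C_{L,m}$. It has a filtration with the $r$ layers
\[
W_i=G_{n_i}\otimes C_{n_1}\otimes\cdots\otimes C_{n_{i-1}}\qquad(1\le i\le r).
\]
The diagram $W_i$ is a direct sum, over $v\in V_{n_i}$, of diagrams which vanish on $\sigma\in K_m$ unless $v$ lies in the image of $\sigma$ in~$K_{n_i}$. If $v$ does lie in this image, then $f_\sigma$ is $\cat U_v$-local by~(D3). Hence $\iota(D\otimes N\otimes W_i)$ is a direct sum, over $v\in V_{n_i}$, of $\cat U_v$-local objects. It follows that $\beta_i\otimes\iota(D\otimes N\otimes W_i)=0$.

Now if $Y'\to Y\to Y''$ is a cofibre sequence with $\beta'\otimes Y'=0$ and $\beta''\otimes Y''=0$, then $\beta'\otimes\beta''\otimes Y=0$, because $\beta''\otimes Y$ factors through the term involving~$Y'$. By induction we get
\[
\beta_1\otimes\cdots\otimes\beta_r\otimes\iota(D\otimes N\otimes W)=0.
\]
Suppose that $c_{L,m}$ had image zero in $\pi_0\Gamma(K_m;D\otimes\End(N)\otimes C_{L,m})$. By adjunction $D\otimes N\otimes c_{L,m}$ would be zero in $\Fun(K_m,\Mod(D))$, so $D\otimes N$ would be a retract of $D\otimes N\otimes W$. Then $N\otimes e$ would be a retract of $\iota(D\otimes N\otimes W)$, contradicting~\eqref{eq:nonzero}.
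\end{proof}

\section{From cup products to smashing ideals}
\label{se:sufficient}

For the converse we proceed in two steps. We first realize the covers by Zariski opens of a ring spectrum, in such a way that the classes~$c_n$ become elements $z_n$ of~$\pi_0$ which are locally zero. We then produce an idempotent ideal whose generators are multiples of the~$z_n$.

Given elements $y_v$ of a ring, we write $y_\sigma=\prod_{v\in\sigma}y_v$. For a spectrum~$X$, we write $\bbS\oplus X$ for the trivial square-zero extension. It is a commutative ring spectrum, functorially in~$X$.

\begin{Prop}\label{prop:ring}
Let $\calK$ be a $D\otimes\End(N)$-essential tower, as witnessed by~$L\subseteq\bbN$. There is a commutative $D$-algebra $A'$ with elements $y_v$ and $z_n$ in $\pi_0A'$, for $n\in\bbN$ and $v\in V_n$, such that:
\begin{enumerate}[\rm(a)]
\item for every $n$, the tensor product over $A'$ of the modules $\fib(A'\to A'[y_v\inv])$, for $v\in V_n$, is zero;
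\item $y_\sigma=0$ for every non-empty $\sigma\subseteq V_n$ which is not a face;
\item $y_v$ divides $y_{v'}$ whenever $v\in\pi(v')$;
\item $z_ny_v=0$ for every $v\in V_n$;
\item every finite product of distinct elements $z_n$, with $n\in L$, has non-zero image in $\pi_0(A'\otimes\End(N))$.
\end{enumerate}
\end{Prop}

\begin{proof}
Consider the rings $R_m$ and the diagrams $P_m$ on~$K_m$ given by
\[
R_m=D\otimes\bigotimes_{n\le m}(\bbS\oplus\bbS)
\qquad\text{and}\qquad
P_m=D\otimes\bigotimes_{n\le m}(\bbS\oplus C_n).
\]
The maps $c_n$ induce a map from the constant diagram $R_m$ to~$P_m$. Let $z_n\in\pi_0R_m$ be the generator of the second summand of the $n$-th factor $\bbS\oplus\bbS$.

We construct by induction commutative $R_m$-algebras $A_m$, compatible ring maps $A_{m-1}\to A_m$, and elements $y_v\in\pi_0A_m$ for $v\in V_m$. They will satisfy (a)--(d) at level~$m$ and come with a map of diagrams of spectra on~$K_m$,
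\[
\rho_m(\sigma):A_m[y_\sigma\inv]\longrightarrow P_m(\sigma),
\]
under the constant diagram~$R_m$. For $m=0$, read $A_{-1}=R_{-1}=P_{-1}=D$, $\rho_{-1}=\mathrm{id}$ and $y_{\pi(\sigma)}=1$ in what follows.

Define a diagram of commutative ring spectra on the poset of subsets of~$V_m$ by
\[
B_\sigma=A_{m-1}[y_{\pi(\sigma)}\inv]\otimes(\bbS\oplus C(\sigma))
\]
if $\sigma$ is a face or empty, and by $B_\sigma=0$ otherwise. Then $B_\varnothing=A_{m-1}\otimes(\bbS\oplus\bbS)$ is an $R_m$-algebra. Let $A_m$ and the $y_v$ be given by the Gluing Lemma~\ref{lem:glue}. Property~(a) at level~$m$ is part~(a) of that lemma. Properties (b), (c) and~(d) follow from its part~(b). Indeed $B_\sigma=0$ for non-faces, the element $y_v$ is invertible in $B_{\{v'\}}$ when $v\in\pi(v')$, and $z_m$ is zero in $B_{\{v\}}$ because $C(\{v\})=0$. Using part~(c) of the lemma, we define $\rho_m$ as the composite
\[
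A_m[y_\sigma\inv]\longrightarrow B_\sigma\xrightarrow{\ \rho_{m-1}\otimes1\ }P_{m-1}(\pi(\sigma))\otimes(\bbS\oplus C(\sigma))=P_m(\sigma).
\]
This completes the induction.

Put $A'=\colim_mA_m$. Properties (a)--(d) are preserved by base change. To prove~(e), let $z_{L,m}$ be the product of the $z_n$ with $n\in L$ and $n\le m$. The map $\rho_m$ induces a map $A_m\to\Gamma(K_m;P_m)$ under~$R_m$. It sends $z_{L,m}$ to the image of $c_{L,m}$ in the direct summand $\Gamma(K_m;D\otimes C_{L,m})$. By hypothesis, this class stays non-zero after tensoring with the unit of~$\End(N)$. So $z_{L,m}$ is non-zero in $\pi_0(A_m\otimes\End(N))$. A product as in~(e) divides $z_{L,m}$ for all large~$m$, hence it is non-zero in the colimit.
\end{proof}

\begin{Rem}\label{rem:HS}
We use the following result of Hebestreit and Scholze; see \cite[Thm.\,B]{HebestreitScholze24} and the discussion following it. If $A$ is a commutative ring spectrum and $J=J^2$ is an ideal of $\pi_0A$, then there is a smashing ideal $\cat E$ of $\Mod(A)$ whose local objects are precisely the modules $M$ with $J\cdot\pi_*M=0$.
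\end{Rem}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
In view of Proposition~\ref{prop:necessary}, it remains to prove (ii)$\Rightarrow$(i) with $\cat T$ and $I$ of the announced form. Let $A'$ be as in Proposition~\ref{prop:ring}. Choose a bijection $s\mapsto n(s)$ from the set of finite binary words onto~$L$. Let $A^{(j)}$ be the free commutative $A'$-algebra on degree zero generators $x_s$, indexed by the words of length~$j$. Define $A^{(j)}\to A^{(j+1)}$ by
\begin{equation}\label{eq:tree}
x_s\longmapsto z_{n(s)}\,x_{s0}\,x_{s1},
\end{equation}
and put $A=\colim_jA^{(j)}$. The ideal $J\subseteq\pi_0A$ generated by all the $x_s$ is idempotent by~\eqref{eq:tree}. Let $\cat E$ be the smashing ideal of Remark~\ref{rem:HS} and let $I=[0,\cat E]$.

We check that $N\otimes e_{\cat E}\ne0$. In $\pi_0A^{(j)}$, the generator indexed by the empty word equals
\[
x_\varnothing=\prod_{|s|<j}z_{n(s)}\cdot\prod_{|s|=j}x_s.
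\]
The $A'$-algebra map $A^{(j)}\to A'$ which sends every generator to~$1$ takes it to a product of distinct $z_n$ with $n\in L$. By Proposition~\ref{prop:ring}\,(e), the element $x_\varnothing$ is non-zero in $\pi_0(A^{(j)}\otimes\End(N))$ for every~$j$, hence in $\pi_0(A\otimes\End(N))$. So $A\otimes\End(N)$ is not $\cat E$-local, and therefore $N\otimes e_{\cat E}\neq0$.

Let $\cat S_v$ be the smashing ideal with right-idempotent $A[y_v\inv]$. By parts (a), (b) and~(c) of Proposition~\ref{prop:ring}, the family $(\cat S_v)$ satisfies (D1), (D2) and~(D3) in $\Sm(\Mod(A))$. Hence so does its projection $\cat U_v=\cat S_v\wedge\cat E$ in~$I$. Finally, let $(v_n)$ be a branch. The join of the $\cat S_{v_n}$ has right-idempotent $f=\colim_nA[y_{v_n}\inv]$. By part~(d) of the proposition, every $z_n$ is zero in $\pi_0f$. By~\eqref{eq:tree}, so is every~$x_s$. Thus $f$ is $\cat E$-local, which means $\cat E\le\bigvee_n\cat S_{v_n}$. Distributivity gives $\bigvee_n\cat U_{v_n}=\cat E$, which is~(D4).
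\end{proof}

\section{Characteristic and height of the frame of smashing ideals}
\label{se:height}

Thanks to Theorem~\ref{thm:criterion}, what is left is a problem about finite complexes. Fix $D$ and~$N$, and put $Q=D\otimes\End(N)$. A space $X$ is \emph{$Q$-acyclic} if $Q\otimes\Sigma^\infty_+X\to Q$ is an equivalence. Such spaces are closed under finite products.

We need two operations on a complex~$K$. The first lengthens a non-zero product. The second kills a product for another theory, without being noticed by~$Q$. We write $c_K:\bbS\to C_K$ for the class of Definition~\ref{def:essential} on~$K$.

\begin{Lem}\label{lem:lengthen}
For every complex $K$ there is a carrier $\pi:K'\to K$ with the following property. For every diagram of spectra $Y$ on~$K$ and every non-zero $\gamma\in\pi_0\Gamma(K;Y)$, the class $\pi^*\gamma\otimes c_{K'}$ is non-zero in $\pi_0\Gamma(K';\pi^*Y\otimes C_{K'})$.
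\end{Lem}

\begin{proof}
Let $V$ be the set of vertices of~$K$, and let $\Delta$ be the full simplex on $\{0,1\}$. Let $K'$ have vertices $V\times\{0,1\}$, a subset being a face if its first projection is a face of~$K$. The two projections are carriers $\pi:K'\to K$ and $\tau:K'\to\Delta$.

For $(\sigma,\delta)$ in the product poset $K\times\Delta$, the faces of $K'$ which map below $(\sigma,\delta)$ have a largest element, namely $\sigma\times\delta$. So restriction along $(\pi,\tau)$ preserves limits, and we get
\[
\Gamma(K';\pi^*Y\otimes\tau^*C_\Delta)\simeq\Gamma(K;Y)\otimes\Gamma(\Delta;C_\Delta).
\]
The limit of $G$ over $\Delta$ is the pullback of the two inclusions $\bbS\to\bbS\oplus\bbS$, which is zero. Hence $c_\Delta:\bbS\to\Gamma(\Delta;C_\Delta)$ is an equivalence, and $\pi^*\gamma\otimes\tau^*c_\Delta\neq0$. We conclude because $\tau^*c_\Delta$ factors through~$c_{K'}$, as in Remark~\ref{rem:finer}.
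\end{proof}

\begin{Lem}\label{lem:kill}
Suppose $Q\ne0$. Let $Q'$ be a spectrum with a map $\bbS\to Q'$, and let $d\ge1$ be such that $\Sigma^{d-1}Q'$ is connective and $\Omega^\infty\Sigma^{d-1}Q'$ is $Q$-acyclic. For every complex~$K$ there is a carrier $\pi:K'\to K$ such that:
\begin{enumerate}[\rm(a)]
\item the image of $\pi^*c_K^{\otimes d}$ in $\pi_0\Gamma(K';Q'\otimes\pi^*C_K^{\otimes d})$ is zero;
\item $\Gamma(K;Q\otimes Y)\to\Gamma(K';Q\otimes\pi^*Y)$ is a split monomorphism for every diagram of spectra $Y$ on~$K$.
\end{enumerate}
\end{Lem}

\begin{proof}
The diagram of spaces $\Omega^\infty(Q'\otimes C_K^{\otimes d})$ on $K$ has two sections, given by $c_K^{\otimes d}$ and by~$0$. Let $X$ be their pullback, so that $X(\sigma)$ is the space of paths from one to the other. By construction, the composite
\begin{equation}\label{eq:null}
\Sigma^\infty_+X\longrightarrow\bbS\longrightarrow Q'\otimes C_K^{\otimes d}
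\end{equation}
is zero as a map of diagrams. Each spectrum $Q'\otimes C_K(\sigma)^{\otimes d}$ is a finite sum of copies of $\Sigma^dQ'$, and so has trivial~$\pi_0$. Hence $X(\sigma)$ is a finite product of copies of $\Omega^\infty\Sigma^{d-1}Q'$. It follows that $Q\otimes\Sigma^\infty_+X\to Q$ is an equivalence of diagrams.

Every simplicial set is naturally weakly equivalent to the nerve of a poset~\cite{Thomason80}. We may therefore represent $X$ by a functor from $K$ to posets. Let $q:P\to K$ be its Grothendieck construction, which is again a poset. For a subposet $P'\subseteq P$, let $X_{P'}(\sigma)$ be the nerve of $\{p\in P'\mid q(p)\subseteq\sigma\}$. Pushing forward to the fibre over $\sigma$ defines a map $X_P(\sigma)\to X(\sigma)$ which is natural in~$\sigma$. It is an equivalence, since it is induced by a left adjoint. So $X$ is the filtered colimit of the diagrams $X_{P'}$ with $P'$ finite.

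The constant diagram $Q$ is compact in $\Fun(K,\Mod(D))$, because $Q$ is a compact $D$-module and $K$ is a finite poset. Consequently, there is a finite $P'$ such that
\begin{equation}\label{eq:section}
Q\otimes\Sigma^\infty_+X_{P'}\longrightarrow Q
\end{equation}
has a section in $\Fun(K,\Mod(D))$. As $Q\neq0$, the poset $P'$ is not empty.

Let $K'$ be the complex of non-empty chains in~$P'$, with the carrier $\pi(p)=q(p)$. The faces $\sigma'$ with $\pi(\sigma')\subseteq\sigma$ form the barycentric subdivision of $X_{P'}(\sigma)$. So the left Kan extension of $\bbS$ along $\pi$ is $\Sigma^\infty_+X_{P'}$. For every diagram $Z$ on~$K$, we can therefore identify $\Gamma(K';\pi^*Z)$ with the spectrum of maps $\Sigma^\infty_+X_{P'}\to Z$.

Now (a) follows from the vanishing of~\eqref{eq:null}. Since $\End(N)$ is self-dual, the map in~(b) is obtained from~\eqref{eq:section} by taking $D$-linear maps into $D\otimes Y$. It is thus a split monomorphism.
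\end{proof}

\begin{Prop}\label{prop:tower}
Suppose $Q\neq0$. Let $(Q_j)$ be a non-empty countable family of bounded below spectra, with maps $\bbS\to Q_j$. Assume that for each~$j$, the space $\Omega^\infty\Sigma^iQ_j$ is $Q$-acyclic for all large~$i$. Then there is a tower which is $Q$-essential but not $Q_j$-essential for any~$j$.
\end{Prop}

\begin{proof}
For each $j$, fix an integer $d_j$ to which Lemma~\ref{lem:kill} applies with $Q'=Q_j$. Let $K_0$ be a point. For $m$ even, let $K_{m+1}\to K_m$ be given by Lemma~\ref{lem:lengthen}. For $m$ odd, let it be given by Lemma~\ref{lem:kill} for one of the~$Q_j$, in such a way that each $j$ is used infinitely often.

Let $L$ be the set of odd numbers. The image of $c_{L,0}$ in $\pi_0Q$ is the unit, which is non-zero. By Lemma~\ref{lem:lengthen} and Lemma~\ref{lem:kill}\,(b), it follows inductively that $c_{L,m}$ has non-zero image in $\pi_0\Gamma(K_m;Q\otimes C_{L,m})$ for all~$m$. So the tower is $Q$-essential.

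Now fix $j$ and any infinite $L'\subseteq\bbN$. Put $d=d_j$ and pick $n_1<\cdots<n_d$ in~$L'$. Choose an odd $m\ge n_d$ at which $Q_j$ is used. By Remark~\ref{rem:finer}, the product $c_{n_1}\otimes\cdots\otimes c_{n_d}$ factors through $c_m^{\otimes d}$. By Lemma~\ref{lem:kill}\,(a), it becomes zero on $K_{m+1}$ with coefficients in~$Q_j$, and then so does $c_{L',m+1}$. Hence the tower is not $Q_j$-essential.
\end{proof}

For a prime $p$ and $h\ge1$, let $E_h$ be a Morava $E$-theory of height~$h$ at~$p$, and let $F(h)$ be a finite $p$-torsion spectrum of type~$h$.

\begin{Thm}\label{thm:height}
Let $D$ be a field or one of the spectra~$E_h$. There are a commutative $D$-algebra $A$ and a non-zero smashing ideal $\cat E$ of $\Mod(A)$ with the following property. Let $\cat T$ be any $\bbS$-linear category, and let $I$ be an interval of $\Sm(\cat T)$ which receives a frame homomorphism from $[0,\cat E]$.
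\begin{enumerate}[\rm(a)]
\item If $D$ is a field of characteristic zero, then $e_I$ is rational.
\item If $D$ is a field of characteristic $p>0$, then $e_I[1/p]=0$.
\item If $D=E_h$, then $e_I[1/p]=0$ and $F(h+1)\otimes e_I=0$.
\end{enumerate}
In case {\rm(c)} we have moreover $F(h)\otimes e_{\cat E}\ne0$.
\end{Thm}

\begin{proof}
We apply Proposition~\ref{prop:tower} to the following data:
\[
\begin{array}{c|c|l}
\text{case}&N&\text{the spectra }Q_j\\\hline
\text{(a)}&\bbS&\End(\bbS/\ell)\text{ for all primes }\ell\\
\text{(b)}&\bbS&\bbS[1/p]\\
\text{(c)}&F(h)&\bbS[1/p]\text{ and }\End(F(h+1))
\end{array}
\]
Let us verify the acyclicity hypothesis, for $i$ large. The space $\Omega^\infty\Sigma^i\End(\bbS/\ell)$ is simply connected with finite homotopy groups, so it is rationally acyclic. The space $\Omega^\infty\Sigma^i\bbS[1/p]$ is simply connected with uniquely $p$-divisible homotopy groups. So $p$ is invertible on its reduced suspension spectrum, and it is $Q$-acyclic in cases (b) and~(c).

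For the remaining space we use a theorem going back to Bousfield~\cite{Bousfield01}, in the form of \cite[Prop.\,2.9]{LMMT24}: a sufficiently highly connected pointed space whose $v_t$-periodic homotopy groups vanish for $0\le t\le h$ is $T(t)$-acyclic for $0\le t\le h$. This applies to $\Omega^\infty\Sigma^i\End(F(h+1))$. That space is therefore acyclic for the finite localization~$L_h^f$, and hence for~$E_h$.

We obtain a tower $\calK$ which is $Q$-essential but not $Q_j$-essential for any~$j$. Theorem~\ref{thm:criterion} provides $A$ and $\cat E$, with $N\otimes e_{\cat E}\ne0$, such that $[0,\cat E]$ has a dissection of shape~$\calK$. Any interval $I$ as in the statement inherits such a dissection.

Apply Proposition~\ref{prop:necessary} to $I$, with the sphere as base ring. In case~(a) it shows that $\bbS/\ell\otimes e_I=0$ for all~$\ell$, so that $e_I$ is rational. In case~(c) it shows that $F(h+1)\otimes e_I=0$. Finally, the localization $\cat T\to\cat T[1/p]$ induces a frame homomorphism from $I$ to an interval with idempotent $e_I[1/p]$. Since $\cat T[1/p]$ is $\bbS[1/p]$-linear, the same proposition gives $e_I[1/p]=0$ in cases (b) and~(c).
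\end{proof}

\begin{Cor}\label{cor:main}
Let $D$ and $A$ be as in Theorem~\ref{thm:height}. Then $\Sm(\Mod(A))$ does not embed as a subframe of any interval of $\Sm(\cat T)$ in either of the following cases:
\begin{enumerate}[\rm(a)]
\item $D$ is a field and $\cat T$ is linear over a field of another characteristic;
\item $D=E_h$ and $\cat T$ is $\bbZ$-linear.
\end{enumerate}
\end{Cor}

\begin{proof}
An embedding $\varphi$ would restrict to a homomorphism from $[0,\cat E]$ to the non-trivial interval $I=[\varphi(0),\varphi(\cat E)]$. In case~(a), parts (a) and~(b) of Theorem~\ref{thm:height} force $e_I=0$. In case~(b), the complex $\bbZ\otimes F(h+1)$ is non-zero, perfect and $p$-torsion, so it has a shift of some $\bbZ/p^r$, with $r\geq1$, as a direct summand. As $\cat T$ is $\bbZ$-linear, the equality $F(h+1)\otimes e_I=0$ then implies that $p$ is invertible on~$e_I$. Thus $e_I\simeq e_I[1/p]=0$. Both conclusions contradict the non-triviality of~$I$.
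\end{proof}

This finishes the proof of Theorem~\ref{thm:intro}.

\begin{Rem}
If $k$ and $k'$ have the same characteristic, a $k$-linear category is linear over their common prime field. Extension of scalars to $k'$ is conservative, hence injective on smashing ideals. So Corollary~\ref{cor:main} can be rephrased as follows: every frame representable over $k$ is representable over~$k'$ if and only if $k$ and $k'$ have the same characteristic.
\end{Rem}

\begin{Rem}
For Theorem~\ref{thm:intro}\,(c) alone, one can do without unstable chromatic homotopy theory. By Anderson--Hodgkin~\cite{AndersonHodgkin68}, the spaces $K(\bbZ,i)$ are acyclic for mod~$p$ complex $K$-theory when $i\ge3$. So Proposition~\ref{prop:tower} applies with $D=KU$, $N=\bbS/p$ and $Q_0=\bbZ$. It yields a $KU$-algebra $A$ with the required property.
\end{Rem}

\begin{Rem}\label{rem:conclusion}
We end by separating what is new here from what is not.

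The existence of non-spatial smashing frames is due to Barthel and Heard~\cite{BarthelHeard26}, who use a binary-tree ring of Hebestreit and Scholze~\cite{HebestreitScholze24}. The relations~\eqref{eq:tree} are a variant of that ring. The new ingredient is the factor~$z_{n(s)}$, which ties the idempotent ideal to a prescribed tower of covers. Killing a cohomology class by a map with acyclic fibres, as in Lemma~\ref{lem:kill}, is the idea of the Edwards--Walsh modification~\cite{Walsh81}. Using $K$-theory to see what ordinary cohomology misses is how Dranishnikov~\cite{Dranishnikov89} constructed an infinite-dimensional compactum of finite cohomological dimension. Theorem~\ref{thm:dimension} is analogous to the fact that sheaves on a finite-dimensional spectral space are hypercomplete~\cite{ClausenMathew21}. To our knowledge, Theorems~\ref{thm:criterion}, \ref{thm:dimension} and~\ref{thm:height} are new.

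We do not obtain a description of all smashing frames over a fixed field, and we do not claim that every failure of spatiality comes from a dissection. Nor do we decide whether the smashing frame of the stable homotopy category is spatial. By Corollary~\ref{cor:spatial}, it would be enough to show that this frame has a dimension.
\end{Rem}

\appendix
\section{Gluing a diagram of commutative ring spectra}
\label{app:glue}

The construction below turns an arbitrary cube of rings into a Zariski cover, while keeping track of the limit of the punctured cube. It is a Stanley--Reisner ring with coefficients in the diagram.

\begin{Lem}[Gluing Lemma]\label{lem:glue}
Let $V$ be a non-empty finite set, and let $\sigma\mapsto B_\sigma$ be a functor from the poset of subsets of~$V$ to commutative ring spectra. There is a commutative $B_\varnothing$-algebra $A$, with elements $y_v\in\pi_0A$ for $v\in V$, such that:
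\begin{enumerate}[\rm(a)]
\item the tensor product over $A$ of the modules $\fib(A\to A[y_v\inv])$, for $v\in V$, is zero;
\item for every $\sigma$ there is a $\pi_0B_\varnothing$-linear map $\pi_0B_\sigma\to\pi_0A$ sending $1$ to~$y_\sigma$;
\item there is a map of diagrams of spectra $A[y_\sigma\inv]\to B_\sigma$, indexed by the non-empty $\sigma\subseteq V$, under the constant diagram~$B_\varnothing$.
\end{enumerate}
\end{Lem}

\begin{proof}
Union is the coproduct in the poset of subsets of~$V$. Hence a functor from this poset to commutative ring spectra is the same as a lax symmetric monoidal functor to spectra \cite[Thm.\,2.4.3.18]{Lurie17}. The map $\supp$ from the discrete monoid $\bbN^V$ to this poset is symmetric monoidal. Lax symmetric monoidal functors out of $\bbN^V$ are the commutative algebras for Day convolution \cite[\S\,2.2.6]{Lurie17}. So, for each $\sigma\subseteq V$, the formula
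\[
H^\sigma_w=B_{\sigma\cup\supp(w)}\qquad(w\in\bbN^V)
\]
defines a graded commutative ring spectrum~$H^\sigma$, functorially in~$\sigma$. We regard it as $\bbZ^V$-graded, and we forget gradings by taking direct sums.

Put $H=H^\varnothing$. Let $\delta_\sigma\in\bbN^V$ be the indicator function of~$\sigma$, and let $y_v\in\pi_0H$ be the unit of $B_{\{v\}}$ placed in weight~$\delta_{\{v\}}$. Then $y_\sigma$ is the unit of $B_\sigma$ in weight~$\delta_\sigma$. Define
\[
A=\lim_{\varnothing\ne\sigma\subseteq V}H[y_\sigma\inv].
\]
The fibre of $H\to A$ is the tensor product over $H$ of the modules $\fib(H\to H[y_v\inv])$, for $v\in V$. It is killed by inverting any one of the~$y_v$. It follows that $A[y_\sigma\inv]\simeq H[y_\sigma\inv]$ for $\sigma\neq\varnothing$. It also follows that this fibre is killed by tensoring with~$A$, which proves~(a). The map in~(b) is induced by $B_\sigma=H_{\delta_\sigma}\to H\to A$.

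For~(c), note that $H^\sigma[y_\sigma\inv]$ is again graded. Its part of weight zero is the colimit of the sequence
\[
H^\sigma_0\longrightarrow H^\sigma_{\delta_\sigma}\longrightarrow H^\sigma_{2\delta_\sigma}\longrightarrow\cdots
\]
given by multiplication by~$y_\sigma$. Each term is $B_\sigma$, and each map is multiplication by~$1$. So the localization map $B_\sigma=H^\sigma_0\to H^\sigma[y_\sigma\inv]_0$ is an equivalence, and it is natural in~$\sigma$. The desired map is the composite
\[
A[y_\sigma\inv]\simeq H[y_\sigma\inv]\longrightarrow H^\sigma[y_\sigma\inv]\longrightarrow H^\sigma[y_\sigma\inv]_0\simeq B_\sigma,
\]
where the second arrow is the projection onto weight zero. All these maps are natural in~$\sigma$, and they are compatible with the maps from $B_\varnothing=H_0$.
\end{proof}

\end{document}
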